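\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cc}{\mathcal C}
\newcommand{\ck}{\mathcal K}
\newcommand{\bbc}{\mathbb C}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Ord}{\mathbf{Ord}}
\newcommand{\yo}{\mathbf y}
\newcommand{\ox}{\otimes}
\DeclareMathOperator{\Fact}{Fact}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title{When are operads monoids?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any operadic category, I classify the monoidal structures on collections whose monoids are the operads, assuming only that the tensor product is tense in the sense of Par\'e. There are none unless Lack's skew monoidal category of collections is monoidal. If it is, there is exactly one for each assignment of signs to the trivial objects. With no assumption at all on the tensor product, the existence of such a structure forces Lack's associativity map to be surjective. It follows that operads over $n$-trees or $n$-ordinals, for $n\ge2$, are not the monoids for any monoidal structure on their collections. In particular this answers Lack's question about $2$-trees.
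\end{abstract}

\maketitle

\section{Introduction}

Soon after operads appeared, Kelly \cite{Kelly} observed that they are monoids for the substitution product of symmetric sequences. Modules, bar constructions and Koszul duality can all be organized around this fact, so each new kind of operad has raised the question of whether it too is a kind of monoid. For dioperads \cite{Gan} and properads \cite{Vallette} the answer is yes. For cyclic operads there are ``monoid-like'' definitions \cite{Obradovic}. Kaufmann and Monaco \cite{KM} give a criterion, in terms of plus constructions, for a Feynman category to admit a definition by their plethysm products.

The operadic categories of Batanin and Markl \cite{BM} allow the question to be put for many kinds of operad at once. Lack \cite{Lack} showed that the operads over an operadic category $\cc$ are always the monoids for a \emph{skew} monoidal structure $\wedge$ on collections, whose associativity map $\alpha$ need not be invertible. He gave a sufficient condition for invertibility, found that it fails for the category $\Omega_2$ of $2$-trees, and asked whether $\wedge$ is monoidal in that case. A similar asymmetry appears in recent work of Batanin, Kock and Weber \cite{BKW}, where the nerve of an operadic category is $2$-Segal on one side only.

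A negative answer to Lack's question would dispose of one formula, and there might be a better one. In this paper I start instead from an unknown monoidal structure on collections, and suppose that its monoids are the $\cc$-operads.

The first main result, Theorem~\ref{thm:any}, assumes nothing more. The tensor product need not be closed, or preserve any limits or colimits. The conclusion is that Lack's $\alpha$ is surjective. This fails for Batanin's $n$-trees and $n$-ordinals whenever $n\ge2$. So the corresponding $n$-operads are not the monoids for any monoidal structure on collections (Theorem~\ref{thm:n}), and Lack's passage to skew monoidal categories was unavoidable.

The second main result, Theorem~\ref{thm:main}, is a complete classification of the structures whose tensor product is \emph{tense} \cite{Pare}. This class includes all analytic functors. Such a structure exists if and only if $\wedge$ is monoidal, and the structures then correspond bijectively to the ways of giving each trivial object a sign. For symmetric operads there are just Kelly's product and its reverse. For operads with set of colours $I$ there are $2^{|I|}$, of which those with mixed signs resemble the product used for dioperads. All operads here are operads in $\Set$. I do not know whether tenseness can be omitted from the ``only if''; it cannot be omitted from the classification.

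The idea is to use unary operations as probes. In any monoidal category, a map from the unit object to a monoid acts on that monoid from both sides. For operads these two actions can be computed, and the way they interact with multiplication determines which trees can occur in a tensor product. The computation evaluates natural operations on generic elements of a free algebra, as in Bergman's characterization of inner automorphisms \cite{Bergman}.

Section~\ref{sect:coll} recalls Lack's product and gives a necessary and sufficient condition for it to be monoidal. Section~\ref{sect:trees} describes free operads, and Section~\ref{sect:signs} carries out the computation with unary operations. Arbitrary monoidal structures are treated in Section~\ref{sect:any} and tense ones in Section~\ref{sect:tense}. The signed products are constructed in Section~\ref{sect:exist}, and Section~\ref{sect:ex} contains examples.

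\section{Operadic categories and collections}\label{sect:coll}

Throughout, $\cc$ is a small operadic category in the sense of \cite{BM}; these are called \emph{genuine} in \cite{Lack}. Each object $c$ has a finite cardinality $|c|$, and each $\phi\colon c\to d$ has fibres $\phi^{-1}i$ for $i\in|d|$. Given also $\psi\colon d\to e$, there are morphisms $\phi^\psi_i\colon(\psi\phi)^{-1}i\to\psi^{-1}i$ for $i\in|e|$, whose fibres are the fibres of $\phi$. Each connected component has a chosen terminal object, and these are the \emph{trivial objects}, or \emph{colours}. The output colour of $c$ is the one in its component, and the input colours of $c$ are the fibres of $1_c$.

I shall use the following from \cite[Sections~4, 8, 9]{Lack}. The \emph{fibrewise trivial} morphisms, those with all fibres trivial, form a subcategory $\bbc$. For $\pi$ in $\bbc$ the function $|\pi|$ is bijective, and $(\pi\phi)^{-1}(|\pi|i)=\phi^{-1}i$. A \emph{collection} is a presheaf on $\bbc$. I write $\ck$ for the category of collections, which is Lack's $\mathrm{Coll}^U_\cc$. It has a skew monoidal structure with
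\[
(X\wedge Y)_c=\int^{d\in\bbc}X_d\times\sum_{\phi\colon c\to d}\ \prod_{i\in|d|}Y_{\phi^{-1}i}.
\]
Elements are written $[x,\phi,y]$. The unit $U$ has one element over each trivial object and no others. Both unit maps are invertible, and the associativity map is
\[
\alpha\big[[x,\psi,y],\phi,z\big]=\big[x,\psi\phi,[y,\phi^\psi,z]\big].
\]
The monoids for $\wedge$ are the $\cc$-operads, which I simply call operads. Lack also considers collections without actions; these form the category $\Set/C$, where $C$ is the set of objects of $\cc$.

Write $\yo c$ for a representable collection and $1$ for the terminal one. A \emph{summand} is a complemented subobject. The formula shows that $X\wedge Y$ preserves colimits in $X$ and sifted colimits in $Y$, and that
\[
(\yo d\wedge Y)_c=\sum_{\phi\colon c\to d}\prod_iY_{\phi^{-1}i}.
\]

\begin{definition}
Let $\theta\colon c\to e$ be a morphism, and $\omega$ a family of morphisms $\omega_i\colon\theta^{-1}i\to v_i$ for $i\in|e|$. An object of the category $\Fact(\theta,\omega)$ is a factorization of $\theta$ as $\phi\colon c\to d$ followed by $\psi\colon d\to e$, together with fibrewise trivial $\sigma_i\colon\psi^{-1}i\to v_i$ such that $\sigma_i\phi^\psi_i=\omega_i$. A morphism $(\phi,\psi,\sigma)\to(\phi',\psi',\sigma')$ is a fibrewise trivial $\pi\colon d\to d'$ with $\pi\phi=\phi'$, $\psi'\pi=\psi$ and $\sigma'_i\pi^{\psi'}_i=\sigma_i$.
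\end{definition}

Lack's sufficient condition asks for weakly terminal factorizations of this kind. The weak blow-up axiom of \cite{BM2} is in the same spirit.

\begin{proposition}\label{prop:fact}
The map $\alpha$ is surjective if and only if each $\Fact(\theta,\omega)$ is non-empty. It is invertible if and only if each $\Fact(\theta,\omega)$ is non-empty and connected.
\end{proposition}

\begin{proof}
Every presheaf is a reflexive coequalizer of sums of representables, so it suffices to consider $X=\yo e$ and $Y=\sum_b\yo v_b$. An element of $X\wedge(Y\wedge Z)$ is then given uniquely by a morphism $\theta\colon c\to e$, indices $b_i$, morphisms $\omega_i\colon\theta^{-1}i\to v_{b_i}$, and a family $z$ of elements of $Z$ over the fibres of the $\omega_i$.

An element of $(X\wedge Y)_d$ is given uniquely by $\psi\colon d\to e$, indices $b_i$, and fibrewise trivial $\sigma_i\colon\psi^{-1}i\to v_{b_i}$. The map $\alpha$ sends $[(\psi,b,\sigma),\phi,z]$ to $(\psi\phi,b,\sigma\phi^\psi,z)$, with $z$ reindexed along $\sigma$. The identifications in the coend are those given by the morphisms of $\Fact$. Thus the fibre of $\alpha$ over $(\theta,b,\omega,z)$ is the set of components of $\Fact(\theta,\omega)$. Every pair $(\theta,\omega)$ occurs for a suitable $Y$ and $Z=1$.
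\end{proof}

\section{Trees}\label{sect:trees}

The familiar construction of free monoids works for $\wedge$. For a collection $H$, put $T_0=0$ and $T_{n+1}=U+H\wedge T_n$. Each $T_n$ is a summand of the next, and their union satisfies
\[
TH=U+H\wedge TH.
\]
Define a multiplication $\mu$ recursively: it is the left unit map on $U\wedge TH$, and $(1\wedge\mu)\alpha$ on $(H\wedge TH)\wedge TH$. Induction on $n$, using the pentagon and unit axioms, shows that $TH$ is an operad. It also shows that a map $f$ from $H$ to an operad extends to a unique operad morphism $\bar f$, given on $H\wedge TH$ by $\mu(f\wedge\bar f)$. So $TH$ is the free operad on $H$. Since $\wedge$ preserves reflexive coequalizers, operads are the algebras for the monad $T$. I call its multiplication \emph{substitution}.

An element of $TH$ will be called a \emph{tree}. It is represented by a nested bracket expression. Such an expression has a \emph{shape}: a finite rooted tree with coloured edges, whose vertices are labelled by elements of $H$. The root edge and the leaves are the \emph{legs}. The units are bare edges, and the trees with one vertex form the summand $H\wedge U\cong H$.

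The identifications between expressions induce isomorphisms of shapes, and alter labels only by the action of $\bbc$. So the shape of a tree is defined up to isomorphism, together with the summand of $H$ containing each label. Any condition on these data defines a summand of $TH$. Composition grafts shapes, and substitution replaces each vertex by the shape of its label.

The recursion also describes decorated trees. Let $K$ be a set. A tree in $T(K\cdot H)$ is represented by an expression over $H$ with a mark from $K$ at each vertex. A tree in $T(H+K\cdot U)$ is represented by an expression over $H$ with a word in $K$ on each edge. In both cases the identifications are those of $TH$, with the decorations carried along. Hence two markings of a tree can be combined into a marking by pairs, and decorating by a rule invariant under isomorphisms of shapes gives a well-defined lift.

Now let $\epsilon$ assign a sign $\pm$ to each colour. Direct an edge away from the root if its colour is positive, and towards the root otherwise. Each edge then has a source and a target, either of which may be a vertex or ``outside''. A leg is \emph{incoming} if its source is outside, and \emph{outgoing} if its target is.

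\begin{definition}
In a tree of $T(X_1+\dots+X_n)$, a vertex labelled in $X_k$ has \emph{level} $k$. The tree is \emph{increasing} if the level strictly increases along each edge joining two vertices. It is \emph{levelled} if the level increases by exactly one along every edge, where the outside has level $0$ as a source and $n+1$ as a target. The increasing trees form a summand $I(X_1,\dots,X_n)$, and the levelled trees a summand $L(X_1,\dots,X_n)$.
\end{definition}

I write $L^\epsilon$ when the signs need mention. If all signs are positive then $L(X,Y)=X\wedge Y$, and in general $L^{-\epsilon}(X,Y)=L^\epsilon(Y,X)$. Put $X^+=X+U$. Deleting the vertices labelled in $U$ gives an isomorphism
\begin{equation}\label{eq:pad}
L(X_1^+,\dots,X_n^+)\cong I(X_1,\dots,X_n),
\end{equation}
whose inverse inserts the missing levels on each edge.

The next lemma recovers $\alpha$ from increasing trees, whatever the signs may be.

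\begin{lemma}\label{lem:alpha}
Write $I(Y,X,Y)=W+U$, where $U$ consists of the bare edges. If the substitution map $s\colon I(Z,W,Z)\to I(Z,Y,X,Y,Z)$ is surjective, or invertible, then so is $\alpha_{X,Y,Z}$.
\end{lemma}

\begin{proof}
Regard $X\wedge(Y\wedge Z)$ as the summand of $T(X+Y+Z)$ consisting of trees with root in $X$, a $Y$-vertex on each input of the root, and a $Z$-vertex on each input of those. Such a tree lifts uniquely to $I(Z,Y,X,Y,Z)$: a vertex other than the root must use the later copy of $Y$ or $Z$ if its output edge is positive, and the earlier copy otherwise. In the same way $X\wedge Y$ is a summand of $W$, and $(X\wedge Y)\wedge Z$ is a summand of $I(Z,W,Z)$.

No two $W$-vertices of an increasing tree are adjacent. So a preimage under $s$ of a tree in $X\wedge(Y\wedge Z)$ has a single $W$-vertex, and lies in $(X\wedge Y)\wedge Z$. There $s$ is $\alpha$, by the definition of $\mu$.
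\end{proof}

\section{Signs}\label{sect:signs}

\begin{definition}
A \emph{monoid description} is a monoidal structure $\ox$ on $\ck$, together with an isomorphism from its category of monoids to the category of operads which commutes with the forgetful functors. An isomorphism of monoid descriptions is a natural isomorphism of tensor products compatible with the constraints and with these identifications.
\end{definition}

Fix a monoid description. I suppress its constraints, and from now on $\mu$ denotes the multiplication for $\ox$. The unit object is the initial monoid, so may be taken to be the initial operad $U$. Note that a submonoid is a suboperad, since its inclusion is a morphism of operads.

Multiplying the inclusions of the $X_k$ in a free operad gives a natural map
\[
\kappa\colon X_1\ox\dots\ox X_n\to T(X_1+\dots+X_n).
\]
For an operad $A$ and maps $f_k\colon X_k\to A$, with copairing $f$, the product of the $f_k$ is
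\begin{equation}\label{eq:prod}
\mu(f_1\ox\dots\ox f_n)=\bar f\kappa,
\end{equation}
because $\bar f$ is a morphism of monoids. In particular, the value of this product at an element $m$ is unchanged if the $f_k$ are altered away from summands containing the labels of $\kappa(m)$.

For $p\colon U\to A$, put $\ell_p=\mu(p\ox1)$ and $r_p=\mu(1\ox p)$. These endomorphisms of the collection $A$ commute, and satisfy
\begin{equation}\label{eq:bal}
\mu(\ell_p\ox1)=\ell_p\mu,\qquad \mu(r_p\ox1)=\mu(1\ox\ell_p),\qquad \mu(1\ox r_p)=r_p\mu.
\end{equation}
The maps $U\to A$ form a monoid under $p*q=\ell_pq=r_qp$, with $\ell_{p*q}=\ell_p\ell_q$ and $r_{p*q}=r_qr_p$. All of this is natural in $A$, and so can be computed in free operads.

Take $A=T(U+U)$, with generators $p$ and $q$. Over a colour $u$ this is the free monoid on $p$ and $q$. The word $p*q$ becomes $p$ on putting $q=1$, and $q$ on putting $p=1$. So it contains each letter once. Put $\epsilon(u)=+$ if $p$ is nearer the root, and $\epsilon(u)=-$ otherwise. This function $\epsilon$ is the \emph{sign} of the monoid description, and I use it to direct edges. If words are read in the direction of their edge, then $p*q=pq$ for every colour.

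\begin{lemma}\label{lem:lr}
In any operad, $\ell_p(x)$ is obtained by composing $x$ with $p$ on each incoming leg, and $r_p(x)$ by composing $x$ with $p$ on each outgoing leg.
\end{lemma}

\begin{proof}
Let $x$ be the generator of $\yo c$, and work in the free operad on $x$, $p$ and $q$. The tree $\ell_p(x)$ involves only $x$ and $p$, and becomes $x$ on putting $p=1$. So it is $x$ with some power $p^a$ on each leg, where $a$ may depend on the leg. Likewise $r_p(x)$ has some power $p^b$ on each leg. By naturality these formulas hold for every element over $c$ of every operad.

The equation $\ell_{p*q}=\ell_p\ell_q$ says that $(pq)^a=p^aq^a$ on an incoming leg, and $(pq)^a=q^ap^a$ on an outgoing one. Hence $a\le1$, with $a=0$ on outgoing legs. Dually $b\le1$, with $b=0$ on incoming legs.

By \eqref{eq:bal}, the pairs $(y,y')$ with $\ell_py=r_py'$ form a submonoid of $A\times A$, and so a suboperad. It contains $(r_px,\ell_px)$ and $(r_pq,\ell_pq)=(qp,pq)$. It therefore contains the result of composing the first pair with the second on every leg. The defining equation for this composite says that $p^aqp=pqp^a$ on each incoming leg, and $p^bqp=pqp^b$ on each outgoing leg. So $a=1$ in the first case and $b=1$ in the second.
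\end{proof}

\begin{proposition}\label{prop:level}
The map $\kappa$ takes its values in $L(X_1,\dots,X_n)$.
\end{proposition}

\begin{proof}
Substituting a levelled tree at each vertex of one level of a levelled tree gives a levelled tree. So by \eqref{eq:prod} it suffices to treat $t=\kappa(m)$ with $m\in X\ox Y$.

Apply \eqref{eq:bal} to $m$ in the operad $T(X+Y+U)$, with $p$ the third generator. By \eqref{eq:prod} and Lemma~\ref{lem:lr}, each side of each equation is $t$ with a $p$ inserted on certain edges. In the first equation, these are the edges with target in $X$ on one side, and the edges with source outside on the other. The two resulting shapes are isomorphic, so the two conditions agree on every edge of $t$.

In the same way, an edge has source in $X$ if and only if it has target in $Y$, and has source in $Y$ if and only if it has target outside. Together these say that $t$ is levelled.
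\end{proof}

\section{Arbitrary monoidal structures}\label{sect:any}

The goal of this section is to show that every increasing tree arises from the tensor product. An arbitrary tensor product need not preserve epimorphisms, and an element $m$ may depend on more than the labels of $\kappa(m)$. Both difficulties can be handled by adjoining a terminal summand.

Put $\hat X=X+U+1$. Let $X_1,\dots,X_n$ be collections with sum $H$. Map $\hat X_k$ to $T(H+1)$ by sending $X_k$ and $1$ to trees with one vertex, and $U$ to the units. For a word $w=w_1\dots w_h$ in $1,\dots,n$, the product of these maps is a map
\[
J_w\colon\hat X_{w_1}\ox\dots\ox\hat X_{w_h}\to T(H+1).
\]
I write $J$ when $w=1\dots n$. Call a vertex labelled in $1$ \emph{void}. By Proposition~\ref{prop:level}, an edge joining two vertices of $J_w(m)$ always runs from a vertex contributed by an earlier factor to one contributed by a later factor. In particular, if $J(m)$ has no void vertex then it is increasing.

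There is a \emph{splitting} map $\widehat{X+Y}\to\hat X\ox\hat Y$, which sends $X+U+1$ into $\hat X\ox U$ and $Y$ into $U\ox Y$. It does not affect products. There is also a \emph{merging} map $\hat X\ox\hat Y\to\widehat{X+Y}$. This is $J$ followed by the map $T(X+Y+1)\to\widehat{X+Y}$ which is the identity on $U+X+Y$ and sends everything else to $1$.

Suppose that $w$ has adjacent letters $kl$ with $k\ge l$. If $k>l$, merge the two factors and split them in the opposite order. If $k=l$, merge them and apply the codiagonal of $X_k$. Call either operation a \emph{reduction}. It replaces $kl$ by $lk$, or $kk$ by $k$.

\begin{lemma}\label{lem:red}
If $J_w(m)$ lies in $I(X_1,\dots,X_n)$, it is unchanged by applying a reduction to $m$.
\end{lemma}

\begin{proof}
Treat $V=\hat X_k\ox\hat X_l$ as a single factor. Each label $v\in V$ of $\kappa(m)$ contributes a subtree $J_{kl}(v)$ to $J_w(m)$. This subtree has no void vertex. It has at most one vertex, since otherwise it would contain an edge from level $k$ to level $l\le k$. On the summand of such $v$ the reduction does not alter the product, and so the result follows from \eqref{eq:prod}.
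\end{proof}

\begin{proposition}\label{prop:onto}
Every tree in $I(X_1,\dots,X_n)$ is in the image of $J$.
\end{proposition}

\begin{proof}
Say that a tree in $TH$ is \emph{reached} if it is the product in $T(H+1)$ of an element of some tensor power $\hat H^{\ox r}$. If an increasing tree is reached, then it is in the image of $J$: split each factor $\hat H$ into $\hat X_1\ox\dots\ox\hat X_n$, and use Lemma~\ref{lem:red} to reduce the word $(1\dots n)^r$ to $1\dots n$.

So it suffices to show that every tree is reached. Use induction on the number $N$ of vertices, for all $H$ at once. The cases $N\le1$ are clear. For $N\ge2$, let $S\subseteq TH$ consist of the trees which are reached or do not have exactly $N$ vertices. This contains $U+H$ as a summand. I shall show that $S$ is a submonoid. It is then a suboperad containing $H$, and so is all of $TH$.

Let $m\in S\ox S$ have product $t$ with $N$ vertices. Delete from $\kappa(m)$ the vertices labelled by units. This leaves an increasing tree $t'$ with $k$ vertices, where $1\le k\le N$, whose labels lie in $S$ and whose substitution is $t$.

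If $k=1$ then $t$ is the single label of $t'$, and so lies in $S$.

If $k=N$ then all labels lie in $H$. Apply to both factors of $m$ the map $S\to\hat H$ which is the identity on $U+H$ and sends the rest to $1$. By \eqref{eq:prod} the product is unchanged, so $t$ is reached.

If $1<k<N$ then each label has fewer than $N$ vertices. The labels in an expression for $t'$ are therefore reached, and by inserting units we may lift them all to the same $V=\hat H^{\ox r}$. This gives a tree $t''\in I(V,V)$ with $k$ vertices. By induction and the first paragraph, $t''=J(m')$ for some $m'\in\hat V\ox\hat V$. Choose a map $\hat V\to V$ which is the identity on $V$ and the unit on $U$; this is possible because $V$ admits a map from $1$. The image of $m'$ in $V\ox V=\hat H^{\ox2r}$ has product $t$, by \eqref{eq:prod}.
\end{proof}

Monoid descriptions on $\Set/C$ are defined in the same way as those on $\ck$.

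\begin{theorem}\label{thm:any}
If the $\cc$-operads are the monoids for any monoidal structure on $\ck$, or on $\Set/C$, then $\alpha$ is surjective. Equivalently, every $\Fact(\theta,\omega)$ is non-empty.
\end{theorem}

\begin{proof}
First consider $\ck$. By Proposition~\ref{prop:onto}, any $t\in I(Z,Y,X,Y,Z)$ is $J(m)$ for some
\[
m\in\hat Z\ox(\hat Y\ox\hat X\ox\hat Y)\ox\hat Z.
\]
With $W$ as in Lemma~\ref{lem:alpha}, map the middle factor to $\hat W$ by applying $J$ and sending trees with a void vertex to $1$. Let $m'\in\hat Z\ox\hat W\ox\hat Z$ be the image of $m$. Since $t$ has no void vertex, \eqref{eq:prod} shows that $J(m')$ lies in $I(Z,W,Z)$ and has substitution $t$. Now apply Lemma~\ref{lem:alpha}.

Next consider $\Set/C$, and regard collections as objects of $\Set/C$ by forgetting their actions. The free operad on an object $V$ of $\Set/C$ is $T$ of the free presheaf on $V$. So \eqref{eq:prod} says that a product, evaluated at $m$, depends only on the values of the $f_k$ at the finitely many generators which occur in one tree.

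The proof of Lemma~\ref{lem:lr} is unchanged. It shows that $\ell_p$ and $r_p$ are maps of collections. Hence Proposition~\ref{prop:level} holds for tensor products of collections, and Lemma~\ref{lem:red} and the preceding paragraph apply as before.

It remains to see that every tree is reached. Let $S$ consist of the reached trees, and let $m\in S\ox S$. For large $r$ there is a map $S\to\hat H^{\ox r}$ in $\Set/C$ which lifts the finitely many elements on which the product of $m$ depends. So that product is reached. Thus $S$ is a submonoid containing $H$, and $S=TH$.
\end{proof}

\section{Tense monoidal structures}\label{sect:tense}

Following Par\'e \cite{Pare}, a functor between presheaf categories is \emph{tense} if it preserves summands and their inverse images. For $\ox\colon\ck\times\ck\to\ck$ this means that summands $X'\subseteq X$ and $Y'\subseteq Y$ give a summand $X'\ox Y'$ of $X\ox Y$, and that
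\[
(f\ox g)^{-1}(X'\ox Y')=f^{-1}X'\ox g^{-1}Y'.
\]
Analytic functors have this property, as do $\wedge$ and each $L^\epsilon$. In this section the monoid description is assumed to be tense.

\begin{lemma}\label{lem:support}
Let $X'_k\subseteq X_k$ be summands, and let $m\in X_1\ox\dots\ox X_n$. If all labels of $\kappa(m)$ lie in the $X'_k$, then $m\in X'_1\ox\dots\ox X'_n$.
\end{lemma}

\begin{proof}
Let $D=1+1$, with first summand $G$. Define $D\ox D\to D$ to be the characteristic map of $G\ox G$, and let the unit land in $G$. By tenseness both triple products are the characteristic map of $G\ox G\ox G$, and the unit laws hold. So $D$ is a monoid. Since $G$ is a submonoid, it is a suboperad.

The product of the characteristic maps of the $X'_k$ is, by tenseness, the characteristic map of $X'_1\ox\dots\ox X'_n$. By \eqref{eq:prod} its value at $m$ is an operadic composite of elements of $G$, and so lies in $G$.
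\end{proof}

Thus $B=X_1^+\ox\dots\ox X_n^+$ is exactly the summand on which $J$ produces no void vertex. By Proposition~\ref{prop:onto}, $J$ restricts to a surjection $B\to I(X_1,\dots,X_n)$.

We shall also need to know the elements of $B$ whose tree has at most one vertex. If that vertex has level $k$, then by \eqref{eq:pad} the tree $\kappa(m)$ has no unit label at level $k$, and only unit labels at other levels. The lemma then puts $m$ in $U\ox\dots\ox X_k\ox\dots\ox U$. If there is no vertex, it puts $m$ in $U\ox\dots\ox U$. So these elements form a copy of $(X_1+\dots+X_n)^+$, embedded by splitting.

\begin{proposition}\label{prop:iso}
The map $J\colon B\to I(X_1,\dots,X_n)$ is invertible.
\end{proposition}

\begin{proof}
To prove injectivity, I shall construct a monoid in which $B$ embeds. For a word $w$, let $M_w$ be the summand of $X_{w_1}^+\ox\dots\ox X_{w_h}^+$ on which $J_w$ is increasing. By Lemmas~\ref{lem:red} and~\ref{lem:support}, reductions restrict to maps between the $M_w$. If $w$ contains every letter, then any maximal sequence of reductions ends in $M_{1\dots n}=B$.

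The result does not depend on the sequence. Reduction terminates, so by Newman's lemma it suffices to check local confluence. Reductions in disjoint positions commute. Overlapping ones occur at three adjacent letters $k\ge l\ge k'$. In that case no edge joins vertices contributed by these three factors. By Lemma~\ref{lem:support} and the observation above, the element comes by splitting from one with the single factor $(X_k+X_l+X_{k'})^+$ in their place. On such an element, reductions among these factors merely change the order of splitting, and identify copies of the same $X_k$. So the two ways of putting the three letters in order agree.

We thus have a well-defined \emph{sorting} map $M_w\to B$, which preserves trees. It is unaffected by inserting factors of $U$.

Now let $w=1\dots n$ and $A=B+1$. Define $A\ox A\to A$ to be sorting on the summand $M_{ww}\subseteq B\ox B$, and to send the complement to $1$. The unit is $U\to B$, and the unit laws hold by the last remark. By tenseness and Lemma~\ref{lem:support}, each of the two triple products lands in $B$ exactly on $M_{www}$. There both are given by sorting, so they agree. Hence $A$ is a monoid, and so an operad.

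The product of the inclusions $X_k^+\to B\to A$ is the inclusion $B\to A$, since it inserts factors of $U$ and then sorts. By \eqref{eq:prod} this product factors through $J$. So $J$ is injective.
\end{proof}

\begin{theorem}\label{thm:tense}
If there is a tense monoid description, then $\alpha$ is invertible. The description is determined up to isomorphism by its sign $\epsilon$, and $\kappa\colon X\ox Y\to L^\epsilon(X,Y)$ is invertible.
\end{theorem}

\begin{proof}
In the notation of Lemma~\ref{lem:alpha}, Proposition~\ref{prop:iso} gives $W^+\cong Y^+\ox X^+\ox Y^+$. It also identifies both the domain and the codomain of $s$ with
\[
Z^+\ox Y^+\ox X^+\ox Y^+\ox Z^+.
\]
By \eqref{eq:prod}, $s$ becomes the identity. So $\alpha$ is invertible.

By Proposition~\ref{prop:iso} and \eqref{eq:pad}, $\kappa\colon X^+\ox Y^+\to L(X^+,Y^+)$ is invertible. By Lemma~\ref{lem:support} it restricts to an isomorphism $X\ox Y\cong L(X,Y)$.

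The remaining structure is forced by \eqref{eq:prod}. Both bracketings of a triple product are identified, by substitution, with $L(X,Y,Z)$, and the associativity constraint commutes with these identifications. The unit constraints delete vertices labelled in $U$. The multiplication of an operad $A$ is its structure map restricted to $L(A,A)$. None of this depends on anything but $\epsilon$.
\end{proof}

\section{The signed products}\label{sect:exist}

Suppose now that $\alpha$ is invertible, and let $\epsilon$ be arbitrary. We shall see that $L=L^\epsilon$ is a monoid description. Write $T_+H=H\wedge TH$ for the trees with at least one vertex.

\begin{lemma}\label{lem:alt}
Substitution is an isomorphism onto $T(H_1+H_2)$ from the summand of $T(T_+H_1+T_+H_2)$ in which adjacent vertices have different levels.
\end{lemma}

\begin{proof}
Put $H=H_1+H_2$ and $V=U+H_2\wedge TH$, so that $TH=V+H_1\wedge TH$. Since $\alpha$ is invertible,
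\[
TH_1\wedge V\cong V+H_1\wedge(TH_1\wedge V).
\]
By induction on the number of vertices, composition $TH_1\wedge V\to TH$ is therefore invertible. So the trees with root in $H_1$ form $T_+H_1\wedge V$, where $V$ consists of the trees whose root is not in $H_1$. The same holds with $H_1$ and $H_2$ exchanged, and a second induction on the number of vertices gives the result.
\end{proof}

\begin{proposition}\label{prop:exist}
$L^\epsilon$ is a tense monoid description with sign $\epsilon$.
\end{proposition}

\begin{proof}
Take a levelled tree in $L(X_1,\dots,X_n)$, and let $1\le k<n$. Its maximal subtrees on the levels $\le k$ are levelled, as are those on the levels $>k$. Contracting them all gives a levelled shape with two levels. So Lemma~\ref{lem:alt} restricts to an isomorphism
\[
L\big(L(X_1,\dots,X_k),L(X_{k+1},\dots,X_n)\big)\cong L(X_1,\dots,X_n).
\]
Thus every bracketing is identified by substitution with $L(X_1,\dots,X_n)$. This provides an associativity constraint satisfying the pentagon. The unit constraints $L(U,X)\cong X\cong L(X,U)$ come from \eqref{eq:pad}. The triangle axiom holds because both of its sides delete the middle level of $L(X,U,Y)$. So $L$ is a tense monoidal structure, which I now write as $\ox$.

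An operad $A$ becomes a monoid on restricting its structure map to $L(A,A)$. Conversely, let $A$ be a monoid. By \eqref{eq:pad} its multiplication gives maps
\[
I(A,\dots,A)\cong(A^+)^{\ox n}\to A.
\]
By the unit laws, the value of a tree is unchanged when one level is split into two consecutive levels. Every tree in $TA$ has an increasing marking by some $\{1,\dots,n\}$, since its shape has no cycles. Use such a marking to define $a\colon TA\to A$.

To see that $a$ is well defined, combine two increasing markings into a marking by pairs $(i,j)$. Both coordinates increase strictly along each edge joining two vertices. The two lexicographic orders on pairs arise from the two given markings by splitting levels. One order can be turned into the other by transposing consecutive pairs $(i,j)$ and $(i',j')$ with $i<i'$ and $j>j'$. No edge joins two such levels, so they can be merged and then split in the other order. This does not change the value.

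The map $a$ is the identity on $A$. Given a tree of trees, mark the outer tree and all of its labels increasingly. The lexicographic marking of the substituted tree is then increasing, and associativity of the monoid says that the two ways of evaluating it agree. So $A$ is a $T$-algebra, that is, an operad.

The two constructions are mutually inverse, and both respect morphisms. Finally, the product $p*q$ is the levelled tree with $p$ before $q$, so the sign is $\epsilon$.
\end{proof}

Together with Proposition~\ref{prop:fact} and Theorem~\ref{thm:tense}, this proves the classification.

\begin{theorem}\label{thm:main}
For an operadic category $\cc$, the following are equivalent:
\begin{enumerate}
\item the $\cc$-operads are the monoids for some tense monoidal structure on collections;
\item Lack's skew monoidal structure $\wedge$ is monoidal;
\item each $\Fact(\theta,\omega)$ is non-empty and connected.
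\end{enumerate}
When they hold, $\epsilon\mapsto L^\epsilon$ is a bijection from the functions assigning a sign to each trivial object to the isomorphism classes of tense monoid descriptions. The two constant functions give $\wedge$ and its reverse.
\end{theorem}

\section{Examples}\label{sect:ex}

The operadic categories for symmetric and for plain operads each have one trivial object, and in both cases $\wedge$ is the usual substitution product \cite[Section~10]{Lack}. So substitution and its reverse are the only tense monoid descriptions of either kind of operad.

\begin{example}
Operads with set of colours $I$ are the operads over the category of $I$-bouquets. Its trivial objects are the elements of $I$, and $\wedge$ is monoidal \cite[Section~10]{Lack}. There are therefore exactly $2^{|I|}$ tense monoid descriptions. For mixed signs, an input of negative colour behaves like an output, and an output of negative colour like an input. The product then consists of two-level directed trees, as for dioperads \cite{Gan}.
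\end{example}

\begin{example}
Without tenseness there are further descriptions. On symmetric sequences, put $X\ox Y=X\wedge Y$ if $Y$ is non-empty, and $X\ox0=0$. A substitution product of non-empty sequences is non-empty, so the constraints of $\wedge$ restrict to this subfunctor. The monoids are still the operads, since a monoid is non-empty. But this product differs from substitution, for which $X\wedge0$ is the nullary part of $X$.
\end{example}

We now turn to Batanin's higher operads. An \emph{$n$-tree} is a chain $c_n\to\dots\to c_1\to c_0=1$ of order-preserving maps of finite ordinals. A morphism is a commuting family of functions which are order-preserving on the fibres of these maps. The cardinality of an $n$-tree is its set $c_n$ of tips, and the fibre of a morphism over a tip is the inverse image of the branch below that tip. This gives the operadic category $\Omega_n$. The operadic category $\Ord_n$ of $n$-ordinals is obtained by keeping the pruned trees, those in which all the maps are surjective, and pruning fibres \cite{BM}. Their operads are the $(n-1)$-terminal $n$-operads and the pruned ones \cite{Batanin}.

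\begin{theorem}\label{thm:n}
Let $n\ge2$, and let $\cc$ be $\Omega_n$ or $\Ord_n$. There is no monoidal structure on $\ck$, or on $\Set/C$, whose monoids are the $\cc$-operads. In particular $\wedge$ is not monoidal.
\end{theorem}

\begin{proof}
For tips $x$ and $y$, let $h(x,y)$ be the greatest height at which their branches agree. Then $h(x,z)\ge\min(h(x,y),h(y,z))$. Morphisms do not decrease $h$, and fibres inherit it.

Let $c$ be the pruned tree with tips $1,2,3,4$ in which $h(1,2)=h(3,4)=n-1$ and $h(2,3)=0$. Let $e$ be the pruned tree with tips $a,b$ and $h(a,b)=n-1$. Let $\theta\colon c\to e$ send $1,3$ to $a$ and $2,4$ to $b$. Take $\omega_a$ to be the identity of $\theta^{-1}a$, and $\omega_b$ to be the map from $\theta^{-1}b$ to the trivial object.

Suppose that $(\phi,\psi,\sigma)$ is an object of $\Fact(\theta,\omega)$. As $\sigma_b$ is fibrewise trivial, $\psi^{-1}b$ has only one tip, and so $\phi2=\phi4$. Both $h(\phi1,\phi2)$ and $h(\phi3,\phi4)$ are at least $n-1$, and hence so is $h(\phi1,\phi3)$. But $\sigma_a$ sends $\phi1$ and $\phi3$ back to $1$ and $3$, so that
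\[
0=h(1,3)\ge n-1,
\]
a contradiction. Thus $\Fact(\theta,\omega)$ is empty, and Theorem~\ref{thm:any} applies.
\end{proof}

For $\Omega_2$, the calculation in \cite[Section~10]{Lack} already exhibits a missing factorization. What was not known there is that this obstructs $\wedge$, let alone every other product. The morphism $\theta$ is of the same kind as the one behind Tamarkin's counterexample, discussed in \cite{Batanin}. The theorem does not conflict with the description of general globular $n$-operads as monoids, since that uses collections with data in every dimension.

The first step of Section~\ref{sect:signs} also applies outside the setting of operadic categories.

\begin{example}
Unital cyclic operads are not the monoids for any monoidal structure on species. If they were, the unit object would be the initial cyclic operad. The maps from it to a cyclic operad $A$ are the elements with two legs that are fixed by exchanging those legs, and these would form a monoid naturally in $A$.

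Take $A$ to be the free monoid on $p$ and $q$, placed on the two-element sets, with the exchange acting by reversal of words. The product of $p$ and $q$ would be a palindrome which becomes $p$ on putting $q=1$, and $q$ on putting $p=1$. There is no such word. The same argument works for unital modular operads, after adding to $A$ a single element with no legs as the value of every contraction.
\end{example}

\end{document}
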